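\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp Liouville theorems for weighted graphs with non-negative Ollivier curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider graphs with non-negative Ollivier curvature, bounded weighted degree and jump rates bounded from below. If the volume growth is at most $e^{Cr^\beta}$, then harmonic functions of growth $o(r^{1-\beta/2})$ are constant, and this exponent is optimal for every $\beta\in(0,1]$. Positive harmonic functions are constant if the measure satisfies $|\log m|=O(r^\alpha)$ for a small $\alpha>0$ depending on the rates, and no $\alpha$ works for all graphs. Finally, the harmonic functions of a given polynomial growth form a finite dimensional space, whatever the measure is.
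\end{abstract}

\section{Introduction}

Little is known about unbounded harmonic functions on weighted graphs with non-negative Ollivier curvature. Jost, M\"unch and Rose \cite{JMR} proved that bounded harmonic functions are constant if the weighted degree is bounded and the jump rates are bounded from below, and M\"unch \cite{Mue} removed the degree bound. We show that boundedness can be relaxed to growth $o(\sqrt r)$, and that $1/2$ is the best possible exponent. More generally, we find the critical exponent for every stretched exponential rate of volume growth.

The closest earlier work is by Bai, Cheng and Hua \cite{BCH2}. For \emph{unweighted} graphs of bounded degree and non-negative curvature, they prove that positive and sublinear harmonic functions are constant, and that the harmonic functions of a given polynomial growth form a finite dimensional space. Their proofs rest on polynomial volume growth \cite{BCH1}. In the setting of \cite{JMR}, the measure may grow or decay exponentially and the random walk may have a drift. We therefore work with the distributions of the random walk instead of balls. For these we prove hypercontractivity and a pointwise reverse Poincar\'e inequality, with constants independent of the measure.

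On weighted manifolds with non-negative Bakry--\'Emery curvature, positive harmonic functions are constant as soon as the logarithm of the density is sublinear \cite{MW}. It is natural to expect the same on graphs, but this is false. We prove it for $|\log m|=O(r^\alpha)$ with $\alpha$ small in terms of the rates, and we give a counterexample for every fixed $\alpha>0$. The counterexamples in this paper are weighted subgraphs of $\Z^2$.

Thus the first two theorems of \cite{BCH2} do not extend to the setting of \cite{JMR}. In the last section we show that the third one does.

\subsection{Setup and notation}

We use the notation of \cite{JMR}. A graph $G=(V,w,m)$ has a countable vertex set $V$, symmetric edge weights $w\geq0$ vanishing on the diagonal, and a measure $m>0$. We write $x\sim y$ if $w(x,y)>0$. All graphs are locally finite and connected, with at least two vertices. We put $q(x,y):=w(x,y)/m(x)$, $\Deg(x):=\sum_yq(x,y)$ and
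\[
\Delta f(x):=\sum_yq(x,y)(f(y)-f(x)),\qquad \Deg_{\max}:=\sup_x\Deg(x),\qquad q_{\min}:=\inf_{x\sim y}q(x,y).
\]
A function $f$ is \emph{harmonic} if $\Delta f=0$, and $f_\pm:=\max\{\pm f,0\}$. Let $d$ be the combinatorial distance and $B_R(x)$ the closed ball. We fix $x_0\in V$ and write $r:=d(x_0,\cdot)$ and $B_R:=B_R(x_0)$. Growth conditions on functions refer to $r\to\infty$.

The Ollivier curvature \cite{Oll,LLY}, in the form of \cite{MWo}, is given for $x\neq y$ by
\[
d(x,y)\kappa(x,y):=\inf\{\Delta f(x)-\Delta f(y): f\mbox{ is $1$-Lipschitz},\ f(y)-f(x)=d(x,y)\}.
\]
We write $\kappa\geq0$ if this is non-negative for all $x\neq y$. By summing along geodesics, it suffices to check this on edges. A \emph{transport plan} for $x\neq y$ is a function $\rho:B_1(x)\times B_1(y)\to[0,\infty)$ with $\rho(x,y)=0$, with $\sum_v\rho(u,v)=q(x,u)$ for $u\sim x$, and with $\sum_u\rho(u,v)=q(y,v)$ for $v\sim y$. Its \emph{gain} is $\sum_{u,v}\rho(u,v)(d(x,y)-d(u,v))$.

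\begin{proposition}[{\cite[Proposition~2.4]{MWo}}]\label{pro:plan}
The maximal gain of a transport plan for $x\neq y$ is $d(x,y)\kappa(x,y)$.
\end{proposition}

\section{Liouville properties and non-negative Ollivier curvature}

On complete manifolds with non-negative Ricci curvature, positive harmonic functions are constant \cite{Yau}, and so are sublinear ones \cite{CY}. Our main theorem treats both questions at once, as the essential growth condition is imposed on the negative part only.

\begin{theorem}\label{thm:main}
Let $G=(V,w,m)$ be a graph and let $\beta\in[0,1]$. Assume that
\begin{itemize}
\item $\Deg_{\max}<\infty$, $q_{\min}>0$ and $\kappa\geq0$,
\item $\log m(B_R)=O(R^\beta)$ if $\beta>0$, and $\log m(B_R)=O(\log R)$ if $\beta=0$.
\end{itemize}
There is $\alpha>0$, depending only on $q_{\min}/\Deg_{\max}$, such that a harmonic function $f$ with
\[
f_-=o(r^{1-\beta/2})
\]
is constant as soon as one of the following holds:
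\begin{itemize}
\item[(a)] $\log(1+f_+)=O(r^\alpha)$,
\item[(b)] $\log\big(m(B_R)/\min_{B_R}m\big)=O(R^{\alpha/2})$.
\end{itemize}
In particular, harmonic functions of growth $o(r^{1-\beta/2})$ are constant, and under (b) all positive harmonic functions are constant.
\end{theorem}

For $\beta=1$ the volume assumption is automatic, since $\Deg_{\max}/q_{\min}$ bounds both the number of neighbors and $m(y)/m(x)$ for $x\sim y$. So this case has exactly the hypotheses of \cite[Theorem~2.1]{JMR}. Moreover, $B_R$ contains only polynomially many vertices by \cite[Theorem~2.1]{DLZ2}. Hence (b) just says $|\log m|=O(r^{\alpha/2})$, and the case $\beta=0$ contains the two Liouville theorems of \cite{BCH2}. In Section~\ref{sec:ex} we show that the exponent $1-\beta/2$ is optimal, and that $\alpha$ must depend on the rates in both (a) and (b).

For two-sided bounds and $\beta=1$, no degree bound is needed. The following extends \cite[Corollary~3.3.2]{Mue}; compare \cite{Bri} for weighted manifolds.

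\begin{theorem}\label{thm:sqrt}
If $q_{\min}>0$ and $\kappa\geq0$, then every harmonic function $f=o(\sqrt r)$ is constant.
\end{theorem}

Both proofs start from a transport plan in which one particle can step towards the other while the other rests. Such plans appear in \cite{JMR,Mue,Zho} and in \cite[Lemma~2.1]{BCH2}.

\begin{lemma}\label{lem:plan}
Let $\kappa(x,y)\geq0$ and let $y'\sim y$ with $d(x,y')=d(x,y)-1$. Then there is a transport plan $\rho$ with non-negative gain and $\rho(x,y')\geq q_{\min}$.
\end{lemma}

\begin{proof}
Take a plan of maximal gain. For every $u\sim x$, remove the mass at $(u,y')$ and add it to both $(u,y)$ and $(x,y')$. This preserves the marginal conditions. The gain does not decrease since $d(u,y)\leq d(u,y')+1$. The new plan has mass $q(y,y')$ at $(x,y')$.
\end{proof}

Theorem~\ref{thm:sqrt} now follows by doubling the variables as in \cite{IL}.

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
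Testing $\kappa(x_0,\cdot)\geq0$ with $r$ gives $\Delta r\leq\Deg(x_0)$. Let $\eta>0$ and let $R$ be a large integer. Put $\phi(s):=\eta(s-s^2/(2R))$ for $s\leq R$ and $\phi(s):=\eta R/2$ for $s\geq R$. With $\eps:=\eta q_{\min}/(8R\Deg(x_0))$, let
\[
\Phi(x,y):=f(x)-f(y)-\phi(d(x,y))-\eps r(x)-\eps r(y).
\]
The growth assumption gives $\sup(|f|-\eps r)=o(R)$. So for large $R$, we have $\Phi\leq0$ unless $0<d(x,y)<R$.

Suppose that $\Phi$ is positive somewhere. As $\Phi\to-\infty$ at infinity, it has a maximum at some $(x,y)$, and $s:=d(x,y)\in(0,R)$. Let $\rho$ be as in Lemma~\ref{lem:plan}. The function $\phi$ is non-decreasing and lies below its tangent at $s$, by the amount $\eta/(2R)$ at $s-1$. Hence
\[
0\geq\sum_{u,v}\rho(u,v)\big(\Phi(u,v)-\Phi(x,y)\big)\geq\Delta f(x)-\Delta f(y)+\frac{\eta q_{\min}}{2R}-2\eps\Deg(x_0)>0,
\]
which is absurd. Thus $\Phi\leq0$. Letting $R\to\infty$ and then $\eta\to0$ gives $f(x)\leq f(y)$ for all $x,y$.
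\end{proof}

For the rest of this section we assume $\Deg_{\max}<\infty$, $q_{\min}>0$ and $\kappa\geq0$, and we write
\[
P:=I+\frac{\Delta}{4\Deg_{\max}},\qquad a:=\frac{q_{\min}}{4\Deg_{\max}}\leq\frac14,\qquad p:=\frac{128}a.
\]
Then $P$ is a Markov kernel with $P(x,y)\geq a$ for $d(x,y)\leq1$, and it is positive semidefinite on $\ell^2(V,m)$. Times are integers, and $C$ denotes constants depending only on $a$.

For each $x\neq y$ fix $y'$ and $\rho$ as in Lemma~\ref{lem:plan}. Let $(X_s,Y_s)$ be the Markov chain that jumps from $(x,y)$ to $(u,v)$ with probability $\rho(u,v)/(4\Deg_{\max})$ and otherwise stays. From the meeting time $\tau$ on, both particles move together according to $P$. Given the joint past, each coordinate moves according to $P$. Before time $\tau$,
\begin{itemize}
\item the increments of $Z_s:=d(X_s,Y_s)$ lie in $[-2,2]$ and have non-positive conditional mean,
\item the pair stays with probability at least $1/2$, and jumps to $(x,y')$ with probability at least $a$.
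\end{itemize}
In particular, $P$ does not increase Lipschitz constants.

Let $g$ be $1$-Lipschitz and $X_0=x$. Given the past, each increment of the martingale $M_s:=P^{t-s}g(X_s)-P^tg(x)$ lies in an interval of length two. As in \cite{BHM}, Hoeffding's lemma gives
\begin{equation}\label{eq:conc}
\E\, e^{\lambda(g(X_t)-P^tg(x))}\leq e^{\lambda^2t/2}\qquad(\lambda\in\R).
\end{equation}
The next lemma shows that this concentration persists on the unlikely event that two neighbors have not met.

\begin{lemma}\label{lem:conc}
Let $t\geq1$ and $X_0=x$. Let $g\geq0$ be $1$-Lipschitz with $P^tg(x)\leq L\sqrt t$. Then $\E\, e^{g(X_t)^2/(16t)}\leq Ce^{L^2/8}$. If $Y_0\sim x$, then also
\[
\E\big[e^{g(X_t)^2/(16t)};\,\tau>t\big]\leq Ce^{L^2/8}\,t^{-1/2}.
\]
The same holds with the roles of $X$ and $Y$ exchanged. For $g=d(\cdot,A)$ with $P^t(x,A)\geq1/2$, one can take $L=2$.
\end{lemma}

\begin{proof}
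We claim that for $Y_0\sim x$ and $\lambda\geq0$,
\begin{equation}\label{eq:killed}
\E[e^{\lambda M_t};\,\tau>t]\leq Ct^{-1/2}e^{\lambda^2t}.
\end{equation}
For $\lambda>1$ this follows from \eqref{eq:conc}, so let $\lambda\leq1$. Define a law $\Q$ by multiplying the transition probabilities at each time $s<t$ by $e^{\lambda(M_{s+1}-M_s)}$ and normalizing. Each normalizing constant is at most $e^{\lambda^2/2}$, so
\[
\E[e^{\lambda M_t};\,\tau>t]\leq e^{\lambda^2t/2}\,\Q(\tau>t).
\]
The transition probabilities change by factors in $[e^{-2\lambda},e^{2\lambda}]$. So under $\Q$ and before $\tau$, an increment of $Z$ has conditional mean at most $2(e^{2\lambda}-1)\leq13\lambda$, and it equals $-1$ with conditional probability at least $a/8$. Let $k:=416\lambda/a+t^{-1/2}$ and $U_s:=1-e^{-kZ_s}\geq0$. The inequality $e^u\geq1+u+u_+^2/2$ gives
\[
\E_\Q[U_{s+1}-U_s]\leq\Big(13k\lambda-\frac{ak^2}{16}\Big)\E_\Q[e^{-kZ_s};\,\tau>s]\leq-\frac{ak^2}{32}\,\E_\Q[e^{-kZ_s};\,\tau>s].
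\]
As $U_0\leq k$, we obtain
\[
t\,\Q(\tau>t)\leq\sum_{s<t}\Q(\tau>s)=\sum_{s<t}\Big(\E_\Q U_s+\E_\Q[e^{-kZ_s};\,\tau>s]\Big)\leq tk+\frac{32}{ak}.
\]
Hence $\Q(\tau>t)\leq C(\lambda+t^{-1/2})\leq Ct^{-1/2}e^{\lambda^2t/2}$, which proves \eqref{eq:killed}.

By \eqref{eq:killed}, the event $\{\tau>t\}$ has probability at most $Ct^{-1/2}$, and $\{\tau>t,\,M_t\geq u\}$ has probability at most $Ct^{-1/2}e^{-u^2/(4t)}$ for $u\geq0$. Since $g(X_t)^2\leq2(M_t)_+^2+2L^2t$, integrating gives the second estimate of the lemma. The first follows in the same way from \eqref{eq:conc}. The argument applies equally to $Y$. Finally, for $g=d(\cdot,A)$, \eqref{eq:conc} gives $1/2\leq P^t(x,A)\leq\exp(-(P^tg(x))^2/(2t))$.
\end{proof}

Next we prove a Harnack inequality for sets by coupling with a change of measure \cite{ATW}. This method was used on graphs in \cite{Zho}, and the two estimates in the proof are discrete time versions of \cite[Lemmas~2.3 and~2.4]{BCH2}.

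\begin{lemma}\label{lem:harnack}
Let $n\geq1$, $S\subset V$ and $\delta\geq a^{2n}$. If $P^n(y,S)\leq\delta$, then for all $x\in V$,
\[
P^n(x,S)\leq2e^{d(x,y)^2/(4n)}\delta^{2/p}.
\]
\end{lemma}

\begin{proof}
We may assume $\delta<1$. Define $\theta>0$ by $\theta^2=\frac a{4n}\log\frac1\delta\leq\frac a2\log\frac1a\leq\frac14$. Start the pair in $(x,y)$. Let $\Q$ be the law obtained by moving, before $\tau$, probability $\theta$ from staying to the jump in which $Y$ alone steps to $y'$. The law of $X$ is unchanged, so
\[
P^n(x,S)\leq\Q(Y_n\in S)+\Q(\tau>n).
\]
The likelihood ratio of one step has conditional second moment at most $1+2\theta^2+\theta^2/a\leq e^{2\theta^2/a}$. By Cauchy--Schwarz, $\Q(Y_n\in S)\leq e^{n\theta^2/a}\delta^{1/2}=\delta^{1/4}$.

Under $\Q$ and before $\tau$, the increments of $Z$ have conditional mean at most $-\theta$. By Hoeffding's lemma, $e^{\theta(Z_{s+1}-Z_s)/4}$ has conditional mean at most $e^{-\theta^2/8}$. Therefore
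\[
\Q(\tau>n)\leq e^{\theta d(x,y)/4-n\theta^2/8}\leq e^{d(x,y)^2/(4n)-n\theta^2/16}=e^{d(x,y)^2/(4n)}\delta^{2/p}.\qedhere
\]
\end{proof}

Let $\mu_t:=P^t(x_0,\cdot)$, and let $\|\cdot\|_{s,t}$ be the norm of $L^s(\mu_t)$. The support of $\mu_t$ is $B_t$, and $\mu_t\geq a^t$ there. To pass from sets to functions, we write $|f|=\int_0^\infty1_{\{|f|>u\}}\,du$ and use
\begin{equation}\label{eq:layer}
\int_0^\infty\mu_t(|f|>u)^{2/p}\,du\leq\int_0^\infty\min\{1,\|f\|_{p,t}^2/u^2\}\,du=2\|f\|_{p,t}.
\end{equation}
Following an idea of Wang \cite{Wan}, we combine the Harnack inequality with concentration to get hypercontractivity.

\begin{lemma}\label{lem:hyper}
There is an integer $K\geq2$, depending only on $a$, such that for all $t\geq1$, $T\geq Kt$ and $f\in\R^V$,
\[
\|P^{T-t}f\|_{p,t}\leq C\|f\|_{2,T}.
\]
\end{lemma}

\begin{proof}
Let $n\geq t$ and $\emptyset\neq S\subset B_{t+n}$. Then $\delta:=2\mu_{t+n}(S)\geq a^{2n}$. Let $A:=\{y:P^n(y,S)\leq\delta\}$. By Markov's inequality and Lemma~\ref{lem:harnack},
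\begin{equation}\label{eq:sets}
\mu_t(A)\geq\tfrac12\qquad\mbox{and}\qquad P^n(x,S)\leq Ce^{d(x,A)^2/(4n)}\mu_{t+n}(S)^{2/p}\quad\mbox{for all }x.
\end{equation}
For $n\geq8pt$, Lemma~\ref{lem:conc} yields $\|P^n1_S\|_{2p,t}\leq C\mu_{t+n}(S)^{2/p}$. By \eqref{eq:layer} and Minkowski's inequality, $\|P^nf\|_{2p,t}\leq C\|f\|_{p,t+n}$.

By Jensen's inequality, $P^n$ is also a contraction from $L^s(\mu_{t+n})$ to $L^s(\mu_t)$ for all $s\geq1$ and all $n$. Riesz--Thorin interpolation with the case $s=1$ gives, for $n\geq8pt$ and $1\leq s\leq p$,
\[
\|P^nf\|_{s',t}\leq C\|f\|_{s,t+n},\qquad\mbox{where }1-\frac1{s'}=\frac{2p-1}{2p-2}\Big(1-\frac1s\Big).
\]
Starting from $s=2$, the iteration $s\mapsto s'$ reaches $[p,2p]$ after a number $j$ of steps depending only on $a$. We can take $K:=(8p+1)^j$.
\end{proof}

The following reverse Poincar\'e inequality is our key estimate. With $\|f\|_\infty$ on the right hand side, and in continuous time, it is due to M\"unch \cite{Mue}.

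\begin{lemma}\label{lem:grad}
For all $y\sim x_0$, $n\geq0$ and $f\in\R^V$,
\[
|P^nf(y)-P^nf(x_0)|\leq\frac C{\sqrt{n+1}}\,\|f\|_{2,n+1}.
\]
\end{lemma}

\begin{proof}
Both $P^n(x_0,\cdot)$ and $P^n(y,\cdot)$ are at most $\mu_{n+1}/a$. This settles the case $n<6K$. Otherwise put $t:=\lfloor n/(6K)\rfloor$. Let $\emptyset\neq S\subset B_{5t+1}$ and $\delta:=2\mu_{5t+1}(S)/a\geq a^{8t}$. The set $A:=\{z:P^{4t}(z,S)\leq\delta\}$ has measure at least $1/2$ under both $P^t(x_0,\cdot)$ and $P^t(y,\cdot)$. Lemma~\ref{lem:harnack} gives $P^{4t}(z,S)\leq2e^{d(z,A)^2/(16t)}\delta^{2/p}$ for all $z$. Starting the pair in $(x_0,y)$ and applying Lemma~\ref{lem:conc}, we get
\[
|P^{5t}(y,S)-P^{5t}(x_0,S)|\leq\E\big[P^{4t}(X_t,S)+P^{4t}(Y_t,S);\,\tau>t\big]\leq Ct^{-1/2}\mu_{5t+1}(S)^{2/p}.
\]
By \eqref{eq:layer} for $h_\pm$, this gives $|P^{5t}h(y)-P^{5t}h(x_0)|\leq Ct^{-1/2}\|h\|_{p,5t+1}$ for every $h$. We take $h=P^{n-5t}f$. As $n+1\geq K(5t+1)$, Lemma~\ref{lem:hyper} gives $\|h\|_{p,5t+1}\leq C\|f\|_{2,n+1}$.
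\end{proof}

The measure $m$ enters only through the next two lemmas. The first bounds the mean displacement $D_t:=P^tr(x_0)$. We repeat the argument given for simple random walks in \cite{BHM}.

\begin{lemma}\label{lem:disp}
We have $D_{s+t}\leq D_s+D_t$ and $D_t^2\leq8t\log\big(4m(B_{4D_t})/m(B_{D_t/4})\big)$ for $s,t\geq1$.
\end{lemma}

\begin{proof}
As $P^tr$ is $1$-Lipschitz, $|P^tr-D_t|\leq r$. Applying $P^s$ gives the first claim. Let $B:=B_{D_t/4}$ and $B':=B_{4D_t}$. For $x\in B$ we have $P^t(x,B)\leq e^{-D_t^2/(8t)}$ by \eqref{eq:conc}, and $P^t(x,B')\geq1/2$ by Markov's inequality. Since $P^t$ is positive semidefinite on $\ell^2(V,m)$,
\[
\tfrac14m(B)^2\leq\langle1_B,P^t1_{B'}\rangle^2\leq\langle1_B,P^t1_B\rangle\langle1_{B'},P^t1_{B'}\rangle\leq e^{-D_t^2/(8t)}m(B)m(B').\qedhere
\]
\end{proof}

The second turns a lower bound on a harmonic function into an upper bound.

\begin{lemma}\label{lem:upper}
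Suppose $\log(m(B_R)/\min_{B_R}m)=O(R^\sigma)$ for some $\sigma>0$. If $f$ is harmonic and $f_-=O(r)$, then $\log(1+f_+)=O(r^{2\sigma})$.
\end{lemma}

\begin{proof}
Let $x\neq x_0$ and $n:=r(x)^2$. The Cauchy--Schwarz inequality from the last proof, applied to $\{x\}$ and $B_n(x)$, gives $P^n(x,x)\geq m(x)/m(B_n(x))\geq e^{-O(n^\sigma)}$. Lemma~\ref{lem:harnack} with $S=\{x\}$, $y=x_0$ and $\delta=\mu_n(x)$ then gives $\mu_n(x)\geq e^{-O(n^\sigma)}$. The claim follows since $\mu_n(x)f_+(x)\leq\mu_n(f_+)=f(x_0)+\mu_n(f_-)=O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\alpha>0$ with $K^\alpha<3/2$. By Lemma~\ref{lem:upper}, (b) implies (a), so we assume (a). We may also assume $f(x_0)=0$. Let $\gamma:=1-\beta/2$.

We first show that for some $L<\infty$,
\begin{equation}\label{eq:good}
D_t^\gamma\leq L\sqrt t\qquad\mbox{for infinitely many }t.
\end{equation}
For $\beta>0$ this holds because Lemma~\ref{lem:disp} gives $D_t^2=O(t(1+D_t^\beta))$. For $\beta=0$ we may assume that $D_t$ is unbounded. By polynomial growth, $m(B_{8R})/m(B_{R/4})$ stays bounded along some sequence $R\to\infty$. Since $|D_{t+1}-D_t|\leq1$, for each such $R$ there is $t$ with $R\leq D_t\leq2R$. For these $t$, Lemma~\ref{lem:disp} gives \eqref{eq:good}.

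Let $\eta>0$ and choose $C_\eta>0$ with $f_-\leq\eta r^\gamma+C_\eta$. Fix $t\geq1$ and put $M:=2\eta D_t^\gamma+2C_\eta$. As $\mu_s(f)=0$ for all $s$, Jensen's inequality and the subadditivity of $D$ give
\[
\|f\|_{1,K^jt}=2\mu_{K^jt}(f_-)\leq K^jM\qquad(j\geq0).
\]
By H\"older's inequality and Lemma~\ref{lem:hyper},
\[
\|f\|_{2,s}\leq\|f\|_{1,s}^{1/3}\|f\|_{4,s}^{2/3}\leq C\|f\|_{1,s}^{1/3}\|f\|_{2,Ks}^{2/3}.
\]
So $N_j:=\|f\|_{2,K^jt}/M$ satisfies $N_j\leq CK^{j/3}N_{j+1}^{2/3}$. Iterating gives $N_0\leq CN_j^{(2/3)^j}$ with $C$ independent of $j$. By (a) we have $N_j\leq\exp(O(K^{\alpha j}))$, so letting $j\to\infty$ yields $N_0\leq C$. For $y\sim x_0$ and $t$ as in \eqref{eq:good}, Lemma~\ref{lem:grad} now gives
\[
|f(y)-f(x_0)|\leq Ct^{-1/2}\|f\|_{2,t}\leq Ct^{-1/2}M\leq C(\eta L+C_\eta t^{-1/2}).
\]
Letting $t\to\infty$ and then $\eta\to0$ shows $f(y)=f(x_0)$. The hypotheses do not depend on the choice of $x_0$, so $f$ is constant.
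\end{proof}

\section{Examples}\label{sec:ex}

We give two families of graphs showing that Theorem~\ref{thm:main} is sharp. Both arise by discretizing a density $\varphi(\xi,\eta)\geq0$ on the half plane $\xi\geq0$. We cut the half plane into rectangles by horizontal and vertical lines. The vertices are the rectangles $v$ with $m(v):=\int_v\varphi>0$, and $w(v,v')$ is the integral of $\varphi$ over the common side of $v$ and $v'$. In our examples any two vertices with a common side are adjacent, so the graph is an induced subgraph of $\Z^2$. In particular, $B_R$ has $O(R^2)$ vertices. We write $q_\to,q_\leftarrow,q_\uparrow,q_\downarrow$ for the integrals of $\varphi$ over the four sides of $v$, divided by $m(v)$.

\begin{lemma}\label{lem:cells}
Let $v\sim v'$, and suppose $\varphi=e^U1_{\{\xi\geq\eta\}}$ on $v\cup v'$. Assume that on $(v\cup v')\cap\{\xi\geq\eta\}$,
\begin{itemize}
\item $U$ is smooth and $U_{\xi\eta}\geq0$,
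\item $U_\xi+U_\eta$ is non-increasing in each variable.
\end{itemize}
Then $\kappa(v,v')\geq0$.
\end{lemma}

\begin{proof}
We treat the case that $v'$ lies to the right of $v$. The vertical case is the same with the coordinates exchanged. On $v\cup v'$ we have
\[
\varphi(\xi,\eta')\varphi(\xi',\eta)\leq\varphi(\xi,\eta)\varphi(\xi',\eta')\qquad\mbox{for }\xi\leq\xi',\ \eta\leq\eta'.
\]
Integrating gives $q_\uparrow(v)\leq q_\uparrow(v')$ and $q_\downarrow(v)\geq q_\downarrow(v')$. The same inequality shows that, under $\varphi$ on $v\cup v'$, the conditional law of $\eta$ given $\xi$ increases stochastically with $\xi$. Hence the conditional mean of $U_\xi+U_\eta$ given $\xi$ is non-increasing. By the divergence theorem for the field $(\varphi,\varphi)$, which is tangent to the line $\xi=\eta$, the $\varphi$-mean of $U_\xi+U_\eta$ over a rectangle equals $b:=q_\to-q_\leftarrow+q_\uparrow-q_\downarrow$. Thus $b(v)\geq b(v')$.

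We use the plan from \cite[Proposition~3.3]{JMR}: vertical jumps in the same direction are matched as far as possible, and all other jumps are made by one particle alone. Its gain is at least
\[
q_\to(v)+q_\leftarrow(v')-q_\leftarrow(v)-q_\to(v')-|q_\uparrow(v)-q_\uparrow(v')|-|q_\downarrow(v)-q_\downarrow(v')|=b(v)-b(v')\geq0.
\]
Sides on the line $\xi=0$ carry no edge. In both the horizontal and the vertical case, this only removes terms with a minus sign.
\end{proof}

\subsection{Harmonic functions of slow growth}

In the first example, the walk drifts along the axis of a wedge. Near the axis it moves almost freely in the transversal direction, which produces an odd harmonic function. Further out it is pushed towards the axis, which keeps this function small.

\begin{theorem}\label{thm:slow}
Let $\beta\in(0,1]$ and $0<\eps<\beta/6$. There is a weighted subgraph of $\Z^2$ with
\begin{itemize}
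\item $\Deg_{\max}<\infty$, $q_{\min}>0$, $\kappa\geq0$ and $|\log m|=O(r^\beta)$,
\item a non-constant harmonic function $f=O(r^{1-\beta/2+3\eps})$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\gamma:=1-\beta/2+\eps$ and $\delta:=1-\beta+\eps$, so that $\gamma+2\eps<1$ and $0<\delta<1$. Let $\omega$ be smooth, even and convex, with $\omega=0$ on $[-1,1]$ and $\omega'=1$ on $[2,\infty)$. For large constants $M$ and $R$, let $\zeta:=\xi+R$ and
\[
F:=(\zeta+\eta)^{1-\delta}+(\zeta-\eta)^{1-\delta},\qquad W:=\zeta^{\gamma-\delta}\omega(\eta\zeta^{-\gamma}),\qquad U:=\zeta^\beta+MF-W.
\]
We discretize $\varphi:=e^U1_{\{|\eta|\leq\xi\}}$ by the unit squares with integer corners, and label each square by its center $(x,y)$. The graph is symmetric under $y\mapsto-y$. Below, the constants $c,C>0$ do not depend on $R$.

\emph{Curvature.} On $\{0\leq\eta\leq\xi\}$ we have $W_\eta=\zeta^{-\delta}\omega'(\eta\zeta^{-\gamma})\geq0$ and
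\[
W_{\xi\eta}\leq0\leq W_{\eta\eta},\qquad|W_\xi|\leq C\zeta^{-\delta},\qquad|W_{\xi\xi}|+|W_{\xi\eta}|\leq C\zeta^{-1-\delta},
\]
\[
F_\eta\leq0\leq F_{\xi\eta},\qquad F_\xi+F_\eta=2(1-\delta)(\zeta+\eta)^{-\delta}.
\]
Both partial derivatives of $F_\xi+F_\eta$ are at most $-c\zeta^{-1-\delta}$. So we can fix $M$, independently of $R$, such that Lemma~\ref{lem:cells} applies to all edges in $\{y>0\}$. As $\nabla U$ is bounded, all jump rates lie in $[c,C]$. Also $|\log m|=O(r^\beta)$.

On a square contained in the wedge, $\Delta x$ and $\Delta y$ are the $\varphi$-means of $U_\xi$ and $U_\eta$. On a square with $y=x$ we have $\Delta y=-q_\downarrow\leq-c$, while $\Delta(x+y)$ is still the mean of $U_\xi+U_\eta$. With $z:=x+R$ and $R$ large, it follows that for $y>0$,
\begin{align}
&\Delta y\leq0\quad\mbox{and}\quad\Delta(x+y)\leq Cz^{\beta-1},\label{eq:d1}\\
&\Delta y\leq-cz^{\beta-1-\eps}&&\mbox{if }y\geq3z^\gamma,\label{eq:d2}\\
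&\Delta y\geq-Cyz^{\beta-2-\eps}\quad\mbox{and}\quad\Delta x\geq cz^{\beta-1}&&\mbox{if }y\leq z^\gamma/2\mbox{ and }x\geq R.\label{eq:d3}
\end{align}
The endpoints of an edge crossing the axis have the same horizontal rates. Matching these gives a plan with gain at least $-2\Delta y(x,\frac12)\geq0$. By symmetry, $\kappa\geq0$ on all edges.

\emph{A supersolution.} For $y>0$ let $S:=3(z+y)^\gamma+y^{\gamma+2\eps}$ and $\overline f:=\min\{y,S\}$. Extend $\overline f$ to an odd function of $y$, and note that $\overline f=y$ for $|y|=\frac12$. Let $y>0$. Where $\overline f=y$, we have $\Delta\overline f\leq\Delta y\leq0$. Elsewhere $3z^\gamma\leq y\leq z$, so concavity of the powers, \eqref{eq:d1} and \eqref{eq:d2} give, for large $R$,
\[
\Delta\overline f\leq\Delta S\leq Cz^{\gamma+\beta-2}-cz^{\gamma+\beta-2+\eps}\leq0.
\]

\emph{A subsolution.} Let $T:=y\,(1-(2R/z)^{\eps/2})-4y^3z^{-2\gamma}$, and let $\underline f$ be the odd function equal to $T_+$ for $y>0$. Let $y>0$. Where $T\leq0$, clearly $\Delta\underline f\geq0$. Where $T>0$, we are in the range of \eqref{eq:d3}. There $\Delta z^{-s}\leq-cz^{\beta-2-s}$ for $s\in\{\eps/2,2\gamma\}$ and large $R$, by Taylor's formula. Also $\Delta y^3=(3y^2+1)\Delta y+3y(q_\uparrow+q_\downarrow)\leq Cy$. Each jump changes only one coordinate, so for large $R$,
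\[
\Delta\underline f\geq\Delta T\geq yz^{\beta-2}\big(cz^{-\eps/2}-Cz^{-\eps}-Cz^{-2\eps}\big)\geq0.
\]

On $\{y>0\}$ we have $0\leq\underline f\leq\overline f$, since $\overline f=y$ wherever $T>0$. Moreover $\underline f\not\equiv0$. The lazy kernel $P$ maps odd functions to odd functions and preserves their order on $\{y>0\}$. Hence $P^n\underline f$ increases on $\{y>0\}$ and stays below $\overline f$ there. The limit $f$ is harmonic, odd and non-zero, and $|f|\leq|\overline f|=O(r^{\gamma+2\eps})$.
\end{proof}

\subsection{Positive harmonic functions}

The second example describes two repelling particles on a line made of two different media. It shows that no fixed $\alpha>0$ can be used in (a) or (b) of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:positive}
Let $\beta\in(0,1)$. There is a weighted subgraph of $\Z^2$ with
\begin{itemize}
\item $\Deg_{\max}<\infty$, $q_{\min}>0$, $\kappa\geq0$ and $|\log m|=O(r^\beta)$,
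\item a non-constant positive harmonic function $h$ with $\log(1+h)=O(r^{2\beta})$.
\end{itemize}
\end{theorem}

We use the elliptic Harnack inequality on $\Z^2$, see \cite{Del}. It says that if the weights of all edges meeting a ball of radius $2\ell$ agree up to a factor $\Lambda$, then a positive function harmonic in this ball varies by at most a factor $H(\Lambda)$ on the concentric ball of radius $\ell$.

\begin{proof}
Let $U:=(1+\xi-\eta)^\beta$ and $\varphi:=e^U1_{\{\xi\geq\eta\}}$. Let $N$ be a large integer. We use the rectangles $[x,x+1]\times J_y$, where $J_y:=[y,y+1]$ for $y\geq0$ and $J_y:=[Ny,Ny+N]$ for $y<0$. The vertex set is $\{(x,y)\in\Z^2:x\geq0,\,y\leq x\}$, with base vertex $(0,0)$. As $U_{\xi\eta}\geq0$ and $U_\xi+U_\eta=0$, Lemma~\ref{lem:cells} gives $\kappa\geq0$. The rates are bounded above and below in terms of $N$, and $|\log m|=O(r^\beta)$.

Let $h_n(v)$ be the probability that the walk from $v$ ever visits $(n,n)$, normalized by $h_n(0,0)=1$. Then $h_n$ is positive and superharmonic, so $a^r\leq h_n\leq a^{-r}$, and it is harmonic off $(n,n)$. A subsequence converges to a positive harmonic function $h$. The growth bound follows from Lemma~\ref{lem:upper}. It remains to show $\inf h=0$.

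\emph{The interface.} We claim that there is $A>0$, depending on $\beta$ but not on $N$, such that
\begin{equation}\label{eq:interface}
h_n(x,0)\leq C_Ne^{Ax^\beta}\qquad\mbox{for all }x\mbox{ and }n.
\end{equation}
Consider a vertex $(x',y')$ with $x'$ large and $0\leq y'\leq x'/2$, and let $\ell:=\lceil(x')^{1-\beta}\rceil$. The ball of radius $2\ell$ around it avoids the boundary of the graph, and $|\nabla U|=O(1/\ell)$ on it. So the Harnack inequality applies to $h_n$ there. The constant is independent of $N$ if the ball lies in $\{y>0\}$, and depends on $N$ otherwise.

Join $(0,0)$ to $(x,0)$ by following the line of slope $1/2$ to $(x,\lfloor x/2\rfloor)$ and then going straight down. Apart from an initial piece of bounded length, this path is covered by a chain of $O(x^\beta)$ balls of the first kind and a bounded number of balls of the second kind. This proves \eqref{eq:interface}.

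\emph{Below the interface.} Put $B:=A+1$ and define $\sigma\in(0,1)$ by $B\sigma^\beta=1/4$. For $y\leq0$ write $s:=-Ny$ and
\[
\psi:=e^{F(x,s)},\qquad F(x,s):=B(x+\sigma s)^\beta-\tfrac12(x+s)^\beta,\qquad b:=\beta(x+s)^{\beta-1}.
\]
Since $x+\sigma s\geq\sigma(x+s)$, we have $-b/2\leq F_s\leq-b/4$ and $|F_x|\leq B'b$, where $B':=B\sigma^{\beta-1}$ does not depend on $N$.

Let $y<0$ and $x+s\to\infty$ with $N$ fixed. Then $b\to0$, and the second derivatives of $F$ are $O((x+s)^{\beta-2})=o(b^2)$. The horizontal rates tend to $1$ and the vertical rates tend to $1/N$. Both $q_\to-q_\leftarrow$ and $q_\downarrow-q_\uparrow$ equal the mean of $U_\xi=-U_\eta$, which is $b+o(b)$. A downward jump increases $s$ by $N$, so Taylor's formula gives
\[
\frac{\Delta\psi}\psi=F_x^2+bF_x+N(F_s^2+bF_s)+o(b^2)\leq\Big(B'^2+B'-\frac{3N}{16}+o(1)\Big)b^2.
\]
We fix $N>\frac{16}3(B'^2+B')$. Then $\psi$ is superharmonic on $\{y<0\}$ outside a finite set $E$.

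By \eqref{eq:interface} and $h_n\leq a^{-r}$, there is $C'$ independent of $n$ with $h_n\leq C'\psi$ on $E\cup\{y=0\}$. Let $T$ be the hitting time of this set. A walk from $v\in\{y<0\}$ cannot reach $(n,n)$ before time $T$. By the strong Markov property and optional stopping,
\[
h_n(v)=\E_v[h_n(X_T);\,T<\infty]\leq C'\,\E_v[\psi(X_T);\,T<\infty]\leq C'\psi(v).
\]
Hence $h(0,y)\leq C'\exp(-|Ny|^\beta/4)$, which tends to zero as $y\to-\infty$.
\end{proof}

\section{Harmonic functions of polynomial growth}

Let $\mathcal H_k$ be the space of harmonic functions $f=O(r^k)$. On manifolds with non-negative Ricci curvature, it has finite dimension by Colding and Minicozzi \cite{CM}. The same holds in the setting of \cite{JMR}.

\begin{theorem}\label{thm:dim}
Let $G=(V,w,m)$ be a graph with $\Deg_{\max}<\infty$, $q_{\min}>0$ and $\kappa\geq0$. There is $C$, depending only on $q_{\min}/\Deg_{\max}$, such that for all $k\geq0$,
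\[
\dim\mathcal H_k\leq C^{1+k}.
\]
\end{theorem}

This extends \cite[Theorem~1.3]{BCH2} from unweighted graphs to arbitrary measures, with an explicit dependence on $k$. We do not know whether the bound can be made polynomial in $k$.

We return to the notation of Section~2. In place of a volume bound, we use that two independent walks from the same vertex stay at diffusive distance from each other, however far they drift. This is an analog of Bamler's variance bound for Ricci flows \cite{Bam}. Under Bakry--\'Emery curvature bounds, an entropy estimate similar to \eqref{eq:entropy} below is proved in \cite{DLZ1}.

\begin{lemma}\label{lem:spread}
For all $t\geq1$ we have $\sum_{x,y}\mu_t(x)\mu_t(y)d(x,y)\leq C\sqrt t$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:grad} holds for every base vertex $x$, and $P^{n+1}f(x)$ is an average of $P^nf$ over $B_1(x)$. So for $y\in B_1(x)$,
\[
|P^nf(y)-P^{n+1}f(x)|^2\leq\frac C{n+1}P^{n+1}(f^2)(x).
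\]
Let $1+f$ be the density of $P^n(y,\cdot)$ with respect to $P^{n+1}(x,\cdot)$. Then $P^nf(y)-P^{n+1}f(x)=P^{n+1}(f^2)(x)$, and this number dominates the relative entropy $H$. Hence
\begin{equation}\label{eq:entropy}
H\big(P^n(y,\cdot)\,\big|\,P^{n+1}(x,\cdot)\big)\leq\frac C{n+1}.
\end{equation}

Start $X$ in $x_0$, and let $\nu_s:=P^s(X_{t-s},\cdot)$ be the conditional law of $X_t$ given $X_0,\dots,X_{t-s}$. For $s<s'\leq\min\{2s+1,t\}$, \eqref{eq:entropy} gives
\[
\E H(\nu_s|\nu_{s'})=\E\log\frac{\nu_s(X_t)}{\nu_{s'}(X_t)}=\sum_{j=s}^{s'-1}\E H(\nu_j|\nu_{j+1})\leq C.
\]
As in \cite{BG}, the variational formula for the entropy and \eqref{eq:conc} with $\lambda=1/\sqrt{s'}$ give $\nu_s(g)-\nu_{s'}(g)\leq\sqrt{s'}\,(H(\nu_s|\nu_{s'})+\frac12)$ for all $1$-Lipschitz $g$. So the Wasserstein distance satisfies $\E W_1(\nu_s,\nu_{s'})\leq C\sqrt{s'}$. Summing along the times $\lfloor t/2^i\rfloor$ yields $\E W_1(\nu_0,\nu_t)\leq C\sqrt t$. This is the claim, because $\nu_0$ is the point mass at $X_t$ and $\nu_t=\mu_t$.
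\end{proof}

We conclude with a mean value inequality and the determinant argument of \cite{CM,Li}.

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $t\geq1$ and $g(x):=\sum_y\mu_t(y)d(x,y)$. Then $g$ is $1$-Lipschitz, and $d(\cdot,A)\leq2g$ whenever $\mu_t(A)\geq1/2$. We apply \eqref{eq:sets} with $n=32t$, then \eqref{eq:layer}, and then Lemma~\ref{lem:hyper}. With $L:=33K$, this gives for harmonic $f$ and $x\in B_t$,
\begin{equation}\label{eq:mean}
|f(x)|=|P^nf(x)|\leq Ce^{g(x)^2/(32t)}\|f\|_{p,33t}\leq Ce^{g(x)^2/(32t)}\|f\|_{2,Lt}.
\end{equation}

Consider an $N$-dimensional subspace of $\mathcal H_k$, and let $\Gamma(t)$ be the Gram determinant in $L^2(\mu_t)$ of a fixed basis. As $\mu_t$ has support $B_t$, we have $\Gamma(t)>0$ for large $t$, and $\Gamma(t)=O(t^{2kN})$. For such $t$, let $f_1,\dots,f_N$ be a basis that is orthonormal in $L^2(\mu_{Lt})$. Applying \eqref{eq:mean} to $\sum_if_i(x)f_i$ gives $\sum_if_i(x)^2\leq Ce^{g(x)^2/(16t)}$ on $B_t$. By Lemmas~\ref{lem:conc} and~\ref{lem:spread}, we get $\sum_i\|f_i\|_{2,t}^2\leq C$. The inequality of arithmetic and geometric means now yields
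\[
\Gamma(t)\leq(C/N)^N\,\Gamma(Lt).
\]
Iterating and comparing with $\Gamma(L^jt)=O(L^{2kNj})$ shows $N\leq CL^{2k}$.
\end{proof}

\begin{thebibliography}{BCH26b}

\bibitem[ATW06]{ATW} M.~Arnaudon, A.~Thalmaier and F.-Y.~Wang. Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. \emph{Bull. Sci. Math.} 130, 2006.

\bibitem[Bam20]{Bam} R.~Bamler. Entropy and heat kernel bounds on a Ricci flow background. arXiv:2008.07093.

\bibitem[BCH26a]{BCH1} S.~Bai, H.~Cheng and B.~Hua. Bounded-degree graphs with nonnegative Ollivier--Ricci curvature have polynomial volume growth. arXiv:2612.08697.

\bibitem[BCH26b]{BCH2} S.~Bai, H.~Cheng and B.~Hua. Harmonic functions on graphs with nonnegative Ollivier--Ricci curvature. arXiv:2612.13096.

\bibitem[BG99]{BG} S.~Bobkov and F.~G\"otze. Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \emph{J. Funct. Anal.} 163, 1999.

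\bibitem[BHM26]{BHM} C.~Brena, T.~Hutchcroft and F.~M\"unch. Transitive graphs of non-negative Ollivier--Ricci curvature have polynomial growth. arXiv:2512.03968v2.

\bibitem[Bri13]{Bri} K.~Brighton. A Liouville-type theorem for smooth metric measure spaces. \emph{J. Geom. Anal.} 23, 2013.

\bibitem[CM97]{CM} T.~Colding and W.~Minicozzi. Harmonic functions on manifolds. \emph{Ann. of Math.} 146, 1997.

\bibitem[CY75]{CY} S.-Y.~Cheng and S.-T.~Yau. Differential equations on Riemannian manifolds and their geometric applications. \emph{Comm. Pure Appl. Math.} 28, 1975.

\bibitem[Del99]{Del} T.~Delmotte. Parabolic Harnack inequality and estimates of Markov chains on graphs. \emph{Rev. Mat. Iberoamericana} 15, 1999.

\bibitem[DLZ26a]{DLZ1} Y.~Ding, S.~Liu and C.~Zhou. Wang's log-Harnack inequality for Markov chains and its applications. arXiv:2611.02010.

\bibitem[DLZ26b]{DLZ2} Y.~Ding, S.~Liu and C.~Zhou. A short proof of polynomial growth under nonnegative Ollivier--Ricci curvature. arXiv:2612.15157.

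\bibitem[IL90]{IL} H.~Ishii and P.-L.~Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} 83, 1990.

\bibitem[JMR19]{JMR} J.~Jost, F.~M\"unch and C.~Rose. Liouville property and non-negative Ollivier curvature on graphs. arXiv:1903.10796.

\bibitem[Li97]{Li} P.~Li. Harmonic sections of polynomial growth. \emph{Math. Res. Lett.} 4, 1997.

\bibitem[LLY11]{LLY} Y.~Lin, L.~Lu and S.-T.~Yau. Ricci curvature of graphs. \emph{Tohoku Math. J.} 63, 2011.

\bibitem[M\"un19]{Mue} F.~M\"unch. Non-negative Ollivier curvature on graphs, reverse Poincar\'e inequality, Buser inequality, Liouville property, Harnack inequality and eigenvalue estimates. arXiv:1907.13514.

\bibitem[MW11]{MW} O.~Munteanu and J.~Wang. Smooth metric measure spaces with non-negative curvature. \emph{Comm. Anal. Geom.} 19, 2011.

\bibitem[MW19]{MWo} F.~M\"unch and R.~Wojciechowski. Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds. \emph{Adv. Math.} 356, 2019.

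\bibitem[Oll09]{Oll} Y.~Ollivier. Ricci curvature of Markov chains on metric spaces. \emph{J. Funct. Anal.} 256, 2009.

\bibitem[Wan97]{Wan} F.-Y.~Wang. Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. \emph{Probab. Theory Related Fields} 109, 1997.

\bibitem[Yau75]{Yau} S.-T.~Yau. Harmonic functions on complete Riemannian manifolds. \emph{Comm. Pure Appl. Math.} 28, 1975.

\bibitem[Zho26]{Zho} C.~Zhou. Pointwise subexponential growth and near-diffusive displacement on bounded-degree graphs with non-negative Ollivier--Ricci curvature. arXiv:2607.27162.

\end{thebibliography}

\end{document}
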